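# A short proof of the parabolicity of maximal surfaces in Lorentzian products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albujer and Alías proved that a maximal surface with boundary in $M^2\times\mathbb R_1$, where $M$ is complete and nonnegatively curved, is parabolic if $r^2-h^2$ is eventually positive and proper. We give an elementary proof. A maximum argument reduces the theorem to a statement at one point. At that point, Fermi coordinates replace the ambient space by Minkowski space, where the computation takes two lines. The cut locus plays no role. The same argument also proves the theorem under a weaker hypothesis.

## 1. Introduction

Throughout, $(M,g)$ is a connected complete Riemannian surface with Gaussian curvature $K\ge 0$, and $x_0\in M$ is fixed. We write $M\times\mathbb R_1$ for $M\times \mathbb R$ with the metric $g-dt^2$. Let
$$f=(\Pi,h):\Sigma\to M\times\mathbb R_1$$
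be a *maximal* immersion of a connected surface: the induced metric is Riemannian and the mean curvature vanishes. The operators $\nabla$ and $\Delta$ refer to the induced metric. Put
$$r=d_M(x_0,\Pi(\cdot)),\qquad \phi=r^2-h^2 .$$
The function $\phi$ is continuous, but in general it is not smooth.

A surface with nonempty boundary is *parabolic* if bounded harmonic functions are determined by their boundary values. Equivalently, a bounded continuous function that is harmonic in the interior and zero on the boundary vanishes identically. *Eventually* means outside a compact set.

**Theorem A** (Albujer–Alías [1, Theorem 3]). *If $\partial\Sigma\ne\emptyset$ and $\phi$ is eventually positive and proper, then $\Sigma$ is parabolic.*

### Previous work

Fernández and López [5, Theorem 3.1] proved Theorem A in Minkowski space $\mathbb R^3_1$, that is, for $M=\mathbb R^2$. They observed that $\log\phi$ is superharmonic. In [6, Theorem 4.2], still in $\mathbb R^3_1$, they used harmonic measure to show that it suffices for $f$ to be proper and for $\phi$ to be eventually bounded below by a positive constant.

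For curved $M$, the only proof I know is that of Albujer and Alías [1]; see also their survey [2]. It has five parts.

1. A formula expresses the Laplacian on $\Sigma$ of a function lifted from $M$ in terms of the Gauss map.
2. The Hessian of the squared distance is decomposed in a polar frame and estimated by the Laplacian comparison theorem.
3. The quantities $\Delta h^2$, $|\nabla h|^2$, $|\nabla r|^2$ and $\langle\nabla r,\nabla h\rangle$ are computed in terms of the Gauss map. Combining the results gives $\Delta\log\phi\le0$ off the preimage of the cut locus.
4. That preimage is shown to be small, and superharmonicity is extended across it.
5. A parabolicity criterion for continuous superharmonic functions is applied, together with the invariance of parabolicity under removal of compact sets.

In the arXiv text of [1], the extension in part 4 is justified only by the density of the smooth set. Density is not enough: $|x_1|$ is harmonic on a dense open subset of $\mathbb R^2$ but is not superharmonic. That route therefore needs a further argument, such as the semiconcavity of distance functions.

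### What is new

We never differentiate $\phi$, and we do not need to prove that $\log\phi$ is superharmonic. Lemma 1 shows that at *every* interior point, $\phi$ is touched from above by the Minkowski square $\langle X,X\rangle$ of a map $X$ that is isometric and has zero Laplacian at that point. Parts 1–4 are thereby replaced by the flat computation. Using $\log(\phi-1)$ instead of $\log\phi$ makes the resulting inequality strict, so the second derivative test at one point does the work of part 5.

The proof uses only the Hopf–Rinow theorem, the Jacobi equation on a surface, the equation of zero mean curvature, and the strong maximum principle for harmonic functions.

A few more lines extend the criterion of [6], for smooth immersions, from $\mathbb R^2$ to every $M$ as above. To my knowledge this extension is new.

**Theorem B.** *If $\partial\Sigma\neq\emptyset$, $f$ is proper, and $\phi$ is eventually bounded below by a positive constant, then $\Sigma$ is parabolic.*

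Several ingredients are borrowed. The logarithmic barrier and the flat computation come from [5]. Replacing a distance function by a smooth upper support function is Calabi's device [3]. The inequality $J\le 1$ below is the two-dimensional case of the Rauch–Berger comparison [4, Chapter 1], and we prove it directly. Subtracting a small multiple of a barrier is the usual argument behind the Khas'minskii test, as in [7].

## 2. Proof of Theorem A

Let $\langle\cdot,\cdot\rangle$ denote the inner product of $\mathbb R^3_1$, of signature $(+,+,-)$.

**Lemma 1.** *Near each interior point $p\in\Sigma$ there is a smooth map $X$ into $\mathbb R^3_1$ such that*

* (a) *$\phi\le\langle X,X\rangle$, with equality at $p$;*
* (b) *$dX_p$ preserves inner products, and $\Delta X(p)=0$.*

*Proof.* Let $\ell=r(p)$. By Hopf–Rinow there is a unit-speed geodesic $\gamma:\mathbb R\to M$ with $\gamma(0)=x_0$ and $\gamma(\ell)=\Pi(p)$. Let $E$ be a parallel unit normal field along $\gamma$, and consider the Fermi map
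$$F(s,y)=\exp_{\gamma(s)}\big(yE(s)\big).$$
Along each geodesic $y\mapsto F(s,y)$, the field $\partial_sF$ is the normal Jacobi field with initial value $\gamma'(s)$ and initial derivative $0$. Hence
$$F^*g=J^2ds^2+dy^2,\qquad J(s,0)=1,\quad J_y(s,0)=0,\quad J_{yy}=-(K\circ F)\,J .$$

On a thin rectangle $R=(-1,\ell+1)\times(-\eta,\eta)$ we have $J>0$. There $J$ is concave in $y$, so $J\le1$. Thus $F$ does not increase the length of curves in the Euclidean rectangle $R$. Applying this to the segment from $(0,0)$ to $(s,y)$ gives
$$d_M\big(x_0,F(s,y)\big)^2\le s^2+y^2\quad\text{on }R,\qquad\text{with equality at }(\ell,0). \tag{1}$$

Since $F$ is a local diffeomorphism at $(\ell,0)$, we may use $(s,y,t)$ as coordinates near $f(p)$. Let $X=(s,y,t)\circ f$. Then (a) follows from (1) by subtracting $h^2$.

In these coordinates the ambient metric is $J^2ds^2+dy^2-dt^2$. At $f(p)$ we have $J=1$, so $dX_p$ preserves inner products. We also have $dJ=0$ there, so the Christoffel symbols $\Gamma^k_{ab}$ vanish at $f(p)$. In an orthonormal frame $e_1,e_2$ of $\Sigma$, the equation of zero mean curvature reads
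$$\Delta X^k+\sum_{i,a,b}\Gamma^k_{ab}\,e_i(X^a)\,e_i(X^b)=0 .$$
Therefore $\Delta X(p)=0$. ∎

We did not need $F$ to be injective on $R$, and it is irrelevant whether $\Pi(p)$ is a cut point or a conjugate point of $x_0$.

**Lemma 2.** *Let $p$ be an interior point with $\phi(p)>c>0$, let $u$ be harmonic near $p$, and let $\varepsilon>0$. Then $u-\varepsilon\log(\phi-c)$ does not have a local maximum at $p$.*

*Proof.* Suppose it does. Take $X$ from Lemma 1 and put $\psi=\langle X,X\rangle$. By (a), the smooth function $u-\varepsilon\log(\psi-c)$ also has a local maximum at $p$.

By (b), the vectors $X_i=dX_p(e_i)$ are an orthonormal basis of a spacelike plane, and at $p$
$$\Delta\psi=2\sum_i\langle X_i,X_i\rangle+2\langle X,\Delta X\rangle=4,\qquad
|\nabla\psi|^2=4\sum_i\langle X,X_i\rangle^2\ge4\psi .$$
The inequality holds because the component of $X(p)$ orthogonal to a spacelike plane is timelike or zero. So, at $p$,
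$$\Delta\big(u-\varepsilon\log(\psi-c)\big)=\varepsilon\,\frac{|\nabla\psi|^2-(\psi-c)\Delta\psi}{(\psi-c)^2}\ge\frac{4c\,\varepsilon}{(\psi-c)^2}>0 .$$
This is impossible at a local maximum. ∎

**Proof of Theorem A.** By hypothesis, every sublevel set $\{\phi\le a\}$ is compact. Put $C=\{\phi\le2\}$.

Suppose that $u$ is bounded, harmonic, zero on $\partial\Sigma$, and not identically zero. Changing its sign if necessary, we may assume that it is positive somewhere. Let
$$m=\max_{C\cup\partial\Sigma}u .$$
By the strong maximum principle, $u$ does not attain its supremum. Hence $u(q)>m$ for some point $q$, which necessarily lies outside $C$.

On the closed set $D=\{\phi\ge2\}$ define
$$v=u-\varepsilon\log(\phi-1)\le u,$$
with $\varepsilon>0$ so small that $v(q)>m$. Since $u$ is bounded, $\phi$ is bounded on $\{v\ge m\}$, so this set is compact. Thus $v$ attains its maximum over $D$ at some point $p$.

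Since $u(p)\ge v(p)>m$, we have $p\notin C\cup\partial\Sigma$. So $p$ is an interior point with $\phi(p)>2$ at which $v$ has a local maximum. This contradicts Lemma 2 with $c=1$. ∎

## 3. Proof of Theorem B

This section is not needed for Theorem A. As in [6], we use the height $h$ to control the region where $\phi$ stays bounded. The function $h$ is harmonic, because $dt$ is parallel and the mean curvature vanishes.

Choose $c>0$ and a compact set $C$ such that $\phi\ge2c$ on $D=\overline{\Sigma\setminus C}$. Suppose that $\Sigma$ is not parabolic, and take $u$, $m$, $q$ as in the preceding proof, using this $C$. On $D$ define
$$v=u-\varepsilon\log\frac{\phi-c}{c}\le u,$$
with $\varepsilon>0$ so small that $v(q)>m$.

Let $\delta>0$ be any number small enough that $v(q)-\delta|h(q)|>m$. On the closed set $\{v-\delta|h|\ge m\}$, both $\phi$ and $h$ are bounded, and hence so is $r^2=\phi+h^2$. Since $M$ is complete and $f$ is proper, this set is compact. So $v-\delta|h|$ attains its maximum over $D$ at some point $p_\delta$. As before, $u(p_\delta)>m$, so $p_\delta\notin C\cup\partial\Sigma$.

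If $h(p_\delta)\ne0$, then $u-\delta|h|$ is harmonic near $p_\delta$, which contradicts Lemma 2. Hence $h(p_\delta)=0$, and on $D$ we have
$$v-\delta|h|\le v(p_\delta)=\max_{D\cap\{h=0\}}v=:\mu .$$
The number $\mu$ does not depend on $\delta$. Letting $\delta\to0$ gives $v\le\mu$ on $D$. So $v$ itself has a maximum at each $p_\delta$, which again contradicts Lemma 2. ∎

**Remark.** The hypothesis of Theorem B is strictly weaker than that of Theorem A.

If $\phi$ is eventually positive and proper, then $\phi\ge1$ eventually. Also $f$ is proper, because $\phi$ is the composition of $f$ with a continuous function on $M\times\mathbb R$.

On the other hand, take $M=\mathbb R^2$ and $x_0=0$, and consider the piece of the helicoid
$$f(\rho,\theta)=(\rho\cos\theta,\ \rho\sin\theta,\ \theta),\qquad \rho\ge\sqrt{\theta^2+2}.$$
It is a proper maximal surface, with induced metric $d\rho^2+(\rho^2-1)\,d\theta^2$, and $\phi=\rho^2-\theta^2\ge2$. But $\phi$ is not proper, since it equals $2$ along the noncompact boundary.
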